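# A short proof of boundary concentration for the optimal set in an indefinite Neumann eigenvalue problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazzoleni, Pellacci and Verzini studied sets of small volume that minimize the principal eigenvalue of an indefinite weighted Neumann problem. They proved that such a set is connected and close to a half-ball, and that its eigenfunction has a unique local maximum, which lies on the boundary. We give a short, self-contained proof. It uses one blow-up lemma and one reflection argument, and the limit problem does not have to be solved in advance.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded domain and let $\beta>0$. For measurable $D\subset\Omega$ put $m_D=(1+\beta)\mathbf 1_D-\beta$. For $0<\delta<\beta|\Omega|/(1+\beta)$ define

$$
\Lambda(\delta)=\min\left\{\frac{\int_\Omega|\nabla u|^2}{\int_\Omega m_Du^2}\;:\;D\subset\Omega,\ |D|=\delta,\ u\in H^1(\Omega),\ \int_\Omega m_Du^2>0\right\}.
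$$

The minimum is positive and attained [CC, LY]. Let $D_\delta$ be any optimal set and let $u_\delta\in C^1(\overline\Omega)$ be its positive eigenfunction:

$$
-\Delta u_\delta=\Lambda(\delta)\,m_{D_\delta}u_\delta\ \text{ in }\Omega,\qquad \partial_\nu u_\delta=0\ \text{ on }\partial\Omega .
$$

We normalize $\max u_\delta=1$. Up to a null set, $D_\delta=\{x\in\Omega:u_\delta(x)>t_\delta\}$ for some $t_\delta\in(0,1)$, as recalled in Section 2. We always use this open representative. Local maxima are taken relative to $\overline\Omega$. We write $B_r=B_r(0)$ and $\omega_N=|B_1|$.

**Theorem** ([MPV, Theorem 1.2]). *Let $\partial\Omega$ be of class $C^{2,\alpha}$ for some $\alpha\in(0,1)$. For every $\varepsilon\in(0,1)$ there is $\delta_0>0$ such that, for $0<\delta<\delta_0$:*

1. *$u_\delta$ has a unique local maximum point $P_\delta$, and $P_\delta\in\partial\Omega$;*
2. *$D_\delta$ is connected;*
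3. *if $r_\pm$ are defined by $|B_{r_\pm}|=2\delta(1\pm\varepsilon)$, then*
$$B_{r_-}(P_\delta)\cap\Omega\subset D_\delta\subset B_{r_+}(P_\delta)\cap\Omega .$$

*In particular, $\mathcal H^{N-1}(\partial D_\delta\cap\partial\Omega)\ge C\delta^{(N-1)/N}$, where $C>0$ depends only on $N$.*

Connectedness of $\Omega$ is implicit in the positivity of $u_\delta$. If $\Omega$ has several components and $\delta$ is small, an optimal set lies in one of them, $u_\delta$ vanishes on the others, and the theorem applies to that component.

### Previous work

For intervals and boxes, connectedness and contact with the boundary are known for all volumes [LY, LLNP]. For general domains the theorem is due to Mazzoleni, Pellacci and Verzini [MPV], who adapted the method of Ni and Takagi [NT].

Ferreri and the same authors [FMPV] restate the theorem for $C^{2,1}$ boundaries and take it, together with its blow-up analysis, as their starting point. They show that $P_\delta$ approaches the points of maximal mean curvature and, for smoother boundaries, that $D_\delta$ is nearly spherical in $C^{1,1}$. The periodic analogue is studied in [Ve].

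To my knowledge, [MPV] contains the only proof of the theorem. That proof has three stages.

- A limit problem in $\mathbb R^N$ is solved by Schwarz symmetrization and the direct method. Its optimizers are classified by the Brothers–Ziemer theorem [BZ], and their decay is obtained from Bessel functions.
- The optimizer is transplanted into $\Omega$ through a boundary-straightening map, with a cut-off and a volume correction. This gives a two-term upper bound for $\Lambda(\delta)$, whose first term is needed for the theorem.
- Two blow-ups are performed at a global maximum, the second for a reflected equation with variable coefficients. Both are then repeated at local maxima.

### What is new

The contribution of this note is a simpler proof. We rescale so that the eigenvalue equals $1$. The problem then becomes one of least mass, governed by a constant $V=V(N,\beta)$ that is defined only as an infimum.

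- The sharp upper bound comes from cutting an *arbitrary* competitor in half. It needs no optimizer, decay estimate or change of variables.
- One blow-up lemma, valid at any points where $u_\delta$ is not small, both produces the optimizer and excludes distant pieces of $D_\delta$.
- A two-point comparison and Hopf's lemma show that an optimizer is radial about *each of its critical points*. This gives symmetry and strict monotonicity together, and replaces the whole first stage above.
- The uniqueness of the maximum point and its position on $\partial\Omega$ follow from the single inequality (7).

In particular, the proof uses neither the isoperimetric nor the Pólya–Szegő inequality, nor their equality cases. It also gives the first-order asymptotics $\delta\Lambda(\delta)^{N/2}\to V/2$. We do not treat the second-order curvature term, which is not part of the theorem.

Several ideas are borrowed. Blowing up at a maximum and using the nondegenerate Hessian of the limit come from [NT] and [MPV]. Excluding a second bump by counting volume is also in [MPV]. Polarization combined with the maximum principle is a known route to symmetry [BS, BWW], and bisecting a constraint by a hyperplane is familiar from [Lo].

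## 2. Standard facts and rescaling

A *density* is a function $\theta\in L^1(\mathbb R^N)$ with $0\le\theta\le1$. A *dilate* of $\Omega$ is a set $U=s(\Omega-a)$ with $s\ge1$ and $a\in\overline\Omega$. We use four standard facts.

**(F1) Bathtub principle** [LL, Theorem 1.14]. Let $0<M<|U|<\infty$ and $0\le f\in L^1(U)$. Among densities with $\int_U\theta\le M$, the integral $\int_U\theta f$ is maximized by the indicator of a subset of $U$ of measure $M$. Up to null sets, every such maximizing set lies between $\{f>c\}$ and $\{f\ge c\}$ for some $c$.

**(F2) Strong maximum principle and Hopf's lemma** [GT, Theorems 8.1 and 8.19, with the barrier of Lemma 3.4]. Let $T$ be an open ball or half-space. Suppose that $0\le z\in C^1(\overline T)$ and $-\Delta z+\beta z\ge0$ weakly in $T$. If $z$ and $\nabla z$ both vanish at a point of $\partial T$, then $z\equiv0$.

**(F3) Linear regularity** [ADN; GT, Chapters 6 and 9]. A function in $H^1(\mathbb R^N)$ with bounded Laplacian is $C^1$. If $v$ is a bounded weak solution of $-\Delta v=f\in L^\infty(U)$, $\partial_\nu v=0$, in a dilate $U$, then:

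- (a) $v$ has an extension to $\mathbb R^N$ with $C^{1,\alpha}$ norm at most $C(\|v\|_\infty+\|f\|_\infty)$;
- (b) if $f\in C^{0,\alpha}(U\cap B_{2r})$, then $v|_{U\cap B_r}$ has an extension to $B_r$ with $C^{2,\alpha}$ norm at most $C_r(\|v\|_\infty+\|f\|_{C^{0,\alpha}(U\cap B_{2r})})$.

These are the local $W^{2,p}$ and Schauder estimates for the Neumann problem, followed by the extension lemma [GT, Lemma 6.37]. The constants do not depend on the dilate, because the estimates are local and dilation only improves the $C^{2,\alpha}$ bounds on the boundary charts.

**(F4) Limits of dilates.** Let $U_k=s_k(\Omega-a_k)$ be dilates with $s_k\to\infty$. Along a subsequence, $U_k$ converges to a set $\Pi$ in one of two ways. Either $\operatorname{dist}(0,\partial U_k)\to\infty$ and $\Pi=\mathbb R^N$, or $\Pi$ is an open half-space with $0\in\overline\Pi$. In the second case, inside each fixed ball, $U_k$ is eventually the region above a graph over $\partial\Pi$ that tends to $0$ in $C^1$. In both cases $\mathbf 1_{U_k}\to\mathbf 1_\Pi$ a.e. This follows directly from $\partial\Omega\in C^1$.

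We recall why $D_\delta$ is a superlevel set. By optimality it maximizes $\int_Du_\delta^2$ among sets of measure $\delta$, so (F1) applies. The level sets of $u_\delta$ are null, since $\Delta u_\delta=0$ a.e. on each of them while $m_{D_\delta}u_\delta\neq0$.

### Rescaling

For an open set $U$, a density $\theta$ and $\varphi\in H^1(U)$, put

$$
Q_U(\theta,\varphi)=\int_U\Big(|\nabla\varphi|^2+\beta\varphi^2-(1+\beta)\theta\varphi^2\Big),\qquad Q=Q_{\mathbb R^N}.
$$

Write $\Lambda=\Lambda(\delta)$. The *rescaling about* $a\in\overline\Omega$ is

$$
U=\sqrt\Lambda\,(\Omega-a),\qquad A=\sqrt\Lambda\,(D_\delta-a),\qquad v(x)=u_\delta\big(a+x/\sqrt\Lambda\big).
$$

Thus $0<v\le1$, the set $A=\{x\in U:v>t_\delta\}$ has measure $M_\delta:=\delta\Lambda^{N/2}$, and

$$
\int_U(\nabla v\cdot\nabla\varphi+\beta v\varphi)=(1+\beta)\int_Av\varphi\qquad\text{for all }\varphi\in H^1(U).\tag{1}
$$

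The definition of $\Lambda$ says that $Q_U(\mathbf 1_E,\cdot)\ge0$ for every $E\subset U$ with $|E|=M_\delta$. By (F1),

$$
\int_U\theta\le M_\delta\quad\Longrightarrow\quad Q_U(\theta,\cdot)\ge0\ \text{ on }H^1(U).\tag{2}
$$

## 3. The critical mass

Define

$$
V=\inf\Big\{\int_{\mathbb R^N}\theta\;:\;\theta\text{ is a density and }Q(\theta,\varphi)<0\text{ for some }\varphi\in H^1(\mathbb R^N)\Big\}.
$$

This is finite: take $\varphi\in C_c^\infty$ with $\int|\nabla\varphi|^2<\int\varphi^2$, and $\theta=\mathbf 1_{\operatorname{supp}\varphi}$.

Call a pair $(\theta,w)$ *admissible* if $\theta$ is a density, $w\in H^1(\mathbb R^N)$, $0\le w\le1$, $w\not\equiv0$ and $Q(\theta,w)\le0$. Call it *extremal* if, in addition, $\int\theta=V$.

**Lemma 1.**

- (a) *Every admissible pair satisfies $\int\theta\ge V$.*
- (b) *If $(\theta,w)$ is extremal, then $w\in C^1(\mathbb R^N)$ and $-\Delta w+\beta w=(1+\beta)\theta w$ weakly.*
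- (c) *If $(\theta,w)$ is extremal and $w$ attains its maximum at $0$, then $w$ is radial and $x\cdot\nabla w(x)<0$ for all $x\ne0$.*

*Proof.* (a) For $s>1$,

$$
Q\big(\theta(\cdot/s),w(\cdot/s)\big)=s^NQ(\theta,w)-(s^N-s^{N-2})\int|\nabla w|^2<0 .
$$

Hence $V\le s^N\int\theta$. Let $s\downarrow1$.

(b) Suppose that $Q(\theta,\varphi)<0$ for some $\varphi$. Then $\int\theta>0$, and $Q(s\theta,\varphi)<0$ for some $s\in(0,1)$. Since $\int s\theta<V$, this contradicts the definition of $V$. So $Q(\theta,\cdot)\ge0$, and $w$ minimizes this quadratic form. The stated equation is its Euler–Lagrange equation, and $w\in C^1$ by (F3).

(c) We show that *$w$ is radial about each of its critical points $p$*. Let $T$ be an open half-space with $p\in\partial T$, and let $\sigma$ be the reflection in $\partial T$. For a function $f$ define its polarization

$$
f^*=\max(f,f\circ\sigma)\ \text{ in }T,\qquad f^*=\min(f,f\circ\sigma)\ \text{ outside }T.
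$$

On each pair of points $\{x,\sigma x\}$, this operation either keeps or swaps the two values. The function $w^*$ is locally Lipschitz, and for a.e. pair the two values of $|\nabla w|$ are also kept or swapped. Hence $\int\theta$, $\int w^2$ and $\int|\nabla w|^2$ are unchanged. Moreover $\int\theta^*(w^*)^2\ge\int\theta w^2$, because

$$
ab+a'b'\le\max(a,a')\max(b,b')+\min(a,a')\min(b,b').
$$

So $(\theta^*,w^*)$ is extremal too. By (b), the function $z=w^*-w^*\circ\sigma$ is $C^1$, and in $T$ it satisfies

$$
z=|w-w\circ\sigma|\ge0,\qquad -\Delta z+\beta z=(1+\beta)\big(\theta^*w^*-(\theta^*w^*)\circ\sigma\big)\ge0 .
$$

Since $\nabla w(p)=0$, we have $z(x)=o(|x-p|)$ as $x\to p$. By (F2), $z\equiv0$. Thus $w$ is symmetric in every hyperplane through $p$, so it is radial about $p$.

In particular, $w$ is radial about $0$. If $p\ne0$ were another critical point, then $w(x+2p)=w(-x)=w(x)$ for all $x$, which is impossible for a nonzero function in $L^2(\mathbb R^N)$. So the radial derivative of $w$ does not vanish for $|x|>0$. It is negative because $0$ is a maximum point. ∎

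## 4. The upper bound and the blow-up

**Lemma 2.** *As $\delta\to0$, we have $\Lambda(\delta)\to\infty$ and $\limsup M_\delta\le V/2$.*

*Proof.* Let $u=u_\delta/\|u_\delta\|_{L^2}$, so that $0\le\int_\Omega|\nabla u|^2=\Lambda\int_\Omega m_{D_\delta}u^2\le\Lambda$. Fix $q>2$ with $H^1(\Omega)\subset L^q(\Omega)$. Then

$$
\frac\beta{1+\beta}\le\int_{D_\delta}u^2\le\delta^{1-2/q}\|u\|_{L^q}^2\le C\delta^{1-2/q}(1+\Lambda),
$$

so $\Lambda\to\infty$.

Now rescale about a fixed point of $\partial\Omega$. The rescaled domains $U_\delta$ converge to the tangent half-space $\Pi$. Take any density $\theta$ and any $\varphi\in H^1(\mathbb R^N)$ with $Q(\theta,\varphi)<0$. Translate both so that $\int_\Pi\theta=\frac12\int\theta$. One of the two sides of $\partial\Pi$ contributes negatively to $Q$, so after a reflection we may assume $Q_\Pi(\theta,\varphi)<0$.

By dominated convergence, $Q_{U_\delta}(\theta,\varphi)<0$ for small $\delta$. Then (2) gives

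$$
M_\delta<\int_{U_\delta}\theta\longrightarrow\frac12\int\theta .
$$

Take the infimum over $\theta$. ∎

**Lemma 3.** *Let $\delta_k\to0$ and $a_k\in\overline\Omega$ satisfy $\liminf u_{\delta_k}(a_k)>0$. Let $(U_k,A_k,v_k)$ be the rescaling about $a_k$. Then $V>0$ and, along a subsequence, $U_k$ converges to a half-space $\Pi$. Moreover, there is an extremal pair $(\theta,w)$, even with respect to $\partial\Pi$, such that*

$$
\mathbf 1_{A_k}\overset{*}{\rightharpoonup}\theta\mathbf 1_\Pi\quad\text{in }L^\infty(\mathbb R^N),\tag{3}
$$

$$
\sup_{\overline{U_k}\cap B_L}\big(|v_k-w|+|\nabla v_k-\nabla w|\big)\to0\quad\text{for every }L>0.\tag{4}
$$

*Proof.* The functions $v_k$ and $\Delta v_k$ are uniformly bounded. Extend $v_k$ to $\mathbb R^N$ by (F3a). By (F4), the Arzelà–Ascoli theorem and weak-$*$ compactness, along a subsequence

$$
U_k\to\Pi,\qquad v_k\to v\ \text{ in }C^1_{\rm loc}(\mathbb R^N),\qquad \mathbf 1_{A_k}\overset{*}{\rightharpoonup}\theta_0 .
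$$

Here $\Pi$ is $\mathbb R^N$ or a half-space, $0\le v\le1$ on $\Pi$, and $v(0)>0$. The function $\theta_0$ is a density that vanishes outside $\Pi$, and $\int\theta_0\le V/2$ by Lemma 2.

Taking $\varphi=v_k$ in (1) gives

$$
\int_{U_k}\big(|\nabla v_k|^2+\beta v_k^2\big)\le(1+\beta)M_{\delta_k}.
$$

So $v\in H^1(\Pi)$ by Fatou's lemma. Passing to the limit in (1), we obtain

$$
\int_\Pi(\nabla v\cdot\nabla\varphi+\beta v\varphi)=(1+\beta)\int_\Pi\theta_0v\varphi\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^N).
$$

The restrictions of these test functions are dense in $H^1(\Pi)$, so $Q_\Pi(\theta_0,v)=0$. As $v\not\equiv0$ on $\Pi$, this forces $\int\theta_0>0$. Therefore

$$
0<\int\theta_0\le V/2<V,
$$

and Lemma 1(a) rules out $\Pi=\mathbb R^N$.

So $\Pi$ is a half-space. Extend $\theta_0|_\Pi$ and $v|_\Pi$ evenly across $\partial\Pi$. The result is an admissible pair $(\theta,w)$ with $\int\theta\le V$. It is extremal by Lemma 1(a), and (3) holds.

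Finally, $v-w$ is $C^1$ by Lemma 1(b), and it vanishes with its gradient on $\overline\Pi$. All points of $\overline{U_k}\cap B_L$ lie within distance $o(1)$ of $\overline\Pi$, so (4) follows. ∎

## 5. Proof of the theorem

Take any sequence $\delta_k\to0$, any optimal sets $D_{\delta_k}$, and global maximum points $P_k$ of $u_{\delta_k}$. It suffices to prove the conclusions for large $k$ along some subsequence. Apply Lemma 3 with $a_k=P_k$, and assume also that $t_k:=t_{\delta_k}\to t$.

### Step 1. The limit set is a half-ball

Since $w(0)=1=\max w$, Lemma 1(c) shows that $w$ is radial and strictly decreasing. It is also even with respect to $\partial\Pi$, so its unique maximum point $0$ lies on $\partial\Pi$.

Recall that $A_k=\{x\in U_k:v_k>t_k\}$. By (3), (4) and evenness, $\theta=1$ a.e. on $\{w>t\}$ and $\theta=0$ a.e. on $\{w<t\}$. The set $\{w=t\}$ is null, and $\int\theta=V\in(0,\infty)$. Hence

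$$
\theta=\mathbf 1_{B_R},\qquad |B_R|=V,\qquad t=w|_{\partial B_R}
$$

for some $R\in(0,\infty)$. Also $t>0$, because $w$ is nonnegative and strictly decreasing.

By (3), $|A_k\cap B_R|\to V/2$. Since $|A_k|=M_{\delta_k}$, Lemma 2 gives

$$
M_{\delta_k}\to V/2,\qquad |A_k\setminus B_R|\to0.\tag{5}
$$

### Step 2. Proof of conclusion 3

We claim that the sets $F_k=\{x\in\overline{U_k}:v_k(x)\ge t_k\}$ lie in one fixed ball $B_L$.

Otherwise, along a subsequence, there are $y_k\in F_k$ with $|y_k|\to\infty$. Since $t>0$, Lemma 3 applies at the points $P_k+y_k/\sqrt{\Lambda(\delta_k)}$. The corresponding rescaled sets are $A_k-y_k$, and their indicators have a nonzero weak-$*$ limit along a further subsequence. So $|A_k\cap B_r(y_k)|\not\to0$ for some fixed $r$. This contradicts (5) and proves the claim.

We may take $L>R$. For any fixed $0<R_-<R<R_+$, the uniform convergence (4) and the strict monotonicity of $w$ now give

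$$
U_k\cap B_{R_-}\subset A_k\subset B_{R_+}\qquad\text{for large }k.\tag{6}
$$

By (5), the rescaled radii $\sqrt{\Lambda(\delta_k)}\,r_\pm(\delta_k)$ tend to $(1\pm\varepsilon)^{1/N}R$. So (6), with $R_\pm=(1\pm\varepsilon/2)^{1/N}R$, proves conclusion 3.

### Step 3. The radial derivative of $v_k$ is negative

We show that, for large $k$,

$$
x\cdot\nabla v_k(x)<0\qquad\text{for all }x\in\overline{U_k}\cap B_L,\ x\neq0.\tag{7}
$$

Every local maximum point of $v_k$ in $\overline{U_k}$ is a critical point. Indeed, at a boundary maximum the tangential derivatives vanish, and the normal derivative vanishes by the Neumann condition. In particular $\nabla v_k(0)=0$.

By (6), $-\Delta v_k=v_k$ in $U_k\cap B_{R/2}$, and the right-hand side is bounded in $C^{0,\alpha}$ by (F3a). By (F3b), the restrictions of $v_k$ to $U_k\cap B_{R/4}$ have extensions $\tilde v_k$ that are bounded in $C^{2,\alpha}(B_{R/4})$. Along a subsequence, they converge in $C^2$ to a function equal to $w$ on $\Pi\cap B_{R/4}$.

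The function $w$ is radial, $w(0)=1$, and $-\Delta w=w$ in $B_R$. So $w$ is smooth near $0$, and $D^2w(0)=-\frac1N\mathrm{Id}$. Since $0\in\overline\Pi$, the limit of $\tilde v_k$ has the same Hessian at $0$. Hence there is $\rho>0$ such that $D^2\tilde v_k$ is negative definite in $B_\rho$ for all large $k$. For $0<|x|<\rho$ we get

$$
x\cdot\nabla\tilde v_k(x)=\int_0^1x\cdot D^2\tilde v_k(sx)\,x\,ds<0 .
$$

For $\rho\le|x|<L$, inequality (7) follows from (4) and Lemma 1(c).

### Step 4. Proof of conclusion 1

Let $x$ be a local maximum point of $v_k$, and suppose that $v_k(x)<t_k$. Choose a small ball $T\subset U_k$ with $x\in\partial T$, on which $v_k\le v_k(x)$. This is possible also for $x\in\partial U_k$, since the boundary is $C^2$. The function $z=v_k(x)-v_k$ satisfies $z\ge0$ and $-\Delta z=\beta v_k>0$ in $T$, while $z$ and $\nabla z$ vanish at $x$. This contradicts (F2).

Therefore $x\in F_k\subset B_L$. As $x$ is a critical point, (7) gives $x=0$. So $P_k$ is the only local maximum point of $u_{\delta_k}$.

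Next let $q_k$ be a point of $\partial U_k$ nearest to $0$. Then $q_k\to0$, because $0\in\partial\Pi$. The vector $q_k$ is a multiple of the normal to $\partial U_k$ at $q_k$, so the Neumann condition gives $q_k\cdot\nabla v_k(q_k)=0$. By (7), $q_k=0$. Thus $P_k\in\partial\Omega$.

### Step 5. Connectedness and contact with the boundary

Let $G$ be a component of $D_{\delta_k}$, and let $x$ maximize $u_{\delta_k}$ on $\overline G$. Then $u_{\delta_k}(x)>t_k$, so $x$ has an open neighbourhood $W$ such that $W\cap\Omega$ is connected and contained in $D_{\delta_k}$. This set meets $G$, so it lies in $G$. Hence $x$ is a local maximum point, and $x=P_k$.

Every component therefore contains all points of $\Omega$ close enough to $P_k$. So there is only one component, which proves conclusion 2.

Finally, apply conclusion 3 with $\varepsilon=\frac12$. It shows that $\partial D_\delta\cap\partial\Omega$ contains $\partial\Omega\cap B_r(P_\delta)$, where $\omega_Nr^N=\delta$. Since $P_\delta\in\partial\Omega$ and $\partial\Omega$ is compact and $C^1$, this set has $\mathcal H^{N-1}$ measure $(1+o(1))\,\omega_{N-1}r^{N-1}$. Hence, for small $\delta$,

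$$
\mathcal H^{N-1}(\partial D_\delta\cap\partial\Omega)\ge\tfrac12\,\omega_{N-1}\,(\delta/\omega_N)^{(N-1)/N}.\qquad∎
$$

**Remark.** Since the sequence $\delta_k$ was arbitrary, (5) also proves that $\Lambda(\delta)=(1+o(1))\,(V/(2\delta))^{2/N}$. Writing $m=(1+\beta)\theta-\beta$ and dilating shows that $V^{2/N}$ is the constant $I_{\mathcal M}$ of [MPV]. So this is their first-order asymptotic formula.
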